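\documentclass[10pt,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Optimal Gevrey regularity]
{A short proof of optimal Gevrey regularity for supercritical quasi-geostrophic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give an elementary proof of D. Li's theorem that solutions of the supercritical surface quasi-geostrophic equation, with large critical Sobolev or Besov data, gain Gevrey regularity at almost the linear rate. The Gevrey bound comes from Leibniz' rule and a chain of scalar differential inequalities. No bilinear multiplier estimate and no generalized Bernstein inequality is needed.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the dissipative surface quasi-geostrophic equation
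\begin{align}\label{sqg}
\begin{cases}
\partial_t\theta+u\cdot\nabla\theta+D^\gamma\theta=0,\quad (t,x)\in(0,\infty)\times\mathbb R^2;\\
u=R^\perp\theta=D^{-1}(-\partial_2\theta,\partial_1\theta);\\
\theta(0,x)=\theta_0(x),
\end{cases}
\end{align}
where $D^\gamma$ has symbol $|\xi|^\gamma$. The real scalar $\theta$ represents a surface temperature in a rapidly rotating fluid, and it is carried by the divergence-free field $u$. The rescaling $\theta\mapsto\rho^{\gamma-1}\theta(\rho^\gamma t,\rho x)$ preserves the equation, so the critical regularity over $L^p$ is
\[
s=1+\frac2p-\gamma .
\]
We work in the supercritical range $0<\gamma<1$, where the dissipation has lower order than the drift.

Three groups of results lead to the theorems below. 1) Local solutions for large critical data were constructed by Miura \cite{Mi} in $H^{2-\gamma}$, and by Chen, Miao and Zhang \cite{CMZ} and Hmidi and Keraani \cite{HK} in Besov spaces. Dong \cite{Do} proved polynomial smoothing estimates. 2) Biswas \cite{Bi} and Biswas, Martinez and Silva \cite{BMS} obtained Gevrey bounds with weights $\exp(\lambda t^{\alpha/\gamma}D^\alpha)$, $\alpha<\gamma$; see \cite{JKM} for more singular velocities. 3) Li \cite{Li} reached the endpoint $\alpha=\gamma$. The linear flow $e^{-tD^\gamma}$ shows that this exponent cannot be raised.

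Our purpose is to reprove the two main theorems of \cite{Li}. Solutions are understood in the sense of distributions, with $u\cdot\nabla\theta=\nabla\cdot(u\theta)$.

\begin{thm}\label{thm1}
Let $0<\gamma<1$, $0<\lambda<1$ and $\theta_0\in H^{2-\gamma}(\mathbb R^2)$. For some $T=T(\gamma,\lambda,\theta_0)>0$, problem \eqref{sqg} has a unique solution
$\theta\in C^0_tH^{2-\gamma}\cap C^1_tH^{1-\gamma}\cap L^2_tH^{2-\frac\gamma2}$ on $[0,T]$. The function $f(t)=e^{\lambda tD^\gamma}\theta(t)$ lies in $C^0_tH^{2-\gamma}\cap L^2_tH^{2-\frac\gamma2}$, and
\[
\sup_{0\le t\le T}\|f(t)\|_{H^{2-\gamma}}^2+\int_0^T\|f(t)\|_{H^{2-\frac\gamma2}}^2\,dt\le C(\gamma,\lambda)\|\theta_0\|_{H^{2-\gamma}}^2 .
\]
\end{thm}

\begin{thm}\label{thm2}
Let $0<\gamma<1$, $0<\lambda<1$, $1\le p,q<\infty$ and $\theta_0\in B^s_{p,q}(\mathbb R^2)$. For some $T=T(\gamma,\lambda,p,q,\theta_0)>0$, problem \eqref{sqg} has a unique solution $\theta\in C^0([0,T],B^s_{p,q})$. The function $f(t)=e^{\lambda tD^\gamma}\theta(t)$ lies in $C^0([0,T],B^s_{p,q})$, and
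\[
\sup_{0\le t\le T}\|f(t)\|_{B^s_{p,q}}\le C(\gamma,\lambda,p,q)\|\theta_0\|_{B^s_{p,q}} .
\]
\end{thm}

In \cite{Li}, Theorem \ref{thm2} is stated for $\lambda=\frac12$. The proof there, the only earlier one we know, follows the method of Foias and Temam \cite{FT} and estimates the equation for $f$. Its nonlinearity contains the bilinear symbol $\exp\bigl(-\lambda t(|\xi|^\gamma+|\eta|^\gamma-|\xi+\eta|^\gamma)\bigr)$. Handling it takes derivative bounds for the phase, a bilinear multiplier theorem from \cite{BMS}, and weighted commutator estimates in several frequency regimes. The dissipation is controlled by a generalized Bernstein inequality, and the Sobolev case has a separate proof.

Here the exponential weight never meets the nonlinearity. We use two observations.

First, we cut frequency space into small balls rather than annuli. On each ball, $D^\gamma$ differs from a constant by an operator of small relative norm on every $L^p$. This gives the damping of each piece, with an almost sharp constant, also when $p=1$.

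Second, $\partial=\partial_1+i\partial_2$ obeys Leibniz' rule and its symbol has modulus exactly $|\xi|$. For a suitable algebra norm, the numbers $Y_n=\|\partial^n\theta\|_X$ therefore satisfy
\[
Y_n'+\kappa^2\,Y_n\Bigl(\frac{Y_n}{Y_{n-1}}\Bigr)^{\gamma}\le C\sum_{m=1}^n\binom nm Y_mY_{n+1-m},
\]
with $\kappa<1$ as close to $1$ as we wish. This system has an explicit factorial supersolution, which yields Gevrey decay at almost the linear rate. The only input is smallness of $tY_1$, and this comes from an ordinary commutator estimate. Both theorems then follow from one bound, \eqref{main} below.

Several of the tools are classical. Chains of this type are the ladder inequalities of Bartuccelli, Doering and Gibbon \cite{BDG} for the Navier--Stokes equations. Factorial bounds on derivatives are a familiar route to analyticity; see for instance \cite{DL,KV}. Frequency envelopes are due to Tao \cite{Ta}, and Lemma \ref{lem_pair} is a form of the standard commutator estimate \cite[Chapter 2]{BCD}. A finite refinement of the dyadic blocks also appears in the Schauder estimates of Y. Li and Zhao \cite{LZ}. As in \cite{Li}, we treat large data through the smallness of their high frequencies and compare solutions in a Besov space of low regularity.

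Section 2 sets up the frequency decomposition. Section 3 contains the nonlinear estimates. Theorem \ref{thm2} is proved in Section 4, and Theorem \ref{thm1} is deduced in Section 5.

\section{Notation and preliminaries}

Fix $\gamma,\lambda,p,q$ as in Theorem \ref{thm2}, and choose $\kappa\in(\frac34,1)$ with $\kappa^7>\lambda$. Unless indicated otherwise, $C$ and the constants in $\lesssim$ depend only on these parameters. We write $\|\cdot\|_p$ for the norm of complex $L^p(\mathbb R^2)$. We use freely Bernstein's inequalities, the Littlewood--Paley description of Besov spaces, and the fact that $e^{t\Delta}$ and $e^{-tD^\gamma}$ are convolutions with probability densities.

\begin{lem}\label{lem_ball}
There is $\delta\in(0,\frac1{10}]$ with the following property. If $g\in L^p$ has Fourier support in $\{|\xi-\xi_0|\le\delta r\}$, where $r=|\xi_0|>0$, then
\begin{gather}
\|D^\gamma g-r^\gamma g\|_p\le(1-\kappa)r^\gamma\|g\|_p,\label{ball1}\\
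\kappa r\|g\|_p\le\|\partial g\|_p\le\kappa^{-1}r\|g\|_p,\label{ball2}\\
\|e^{tD^\gamma}g\|_p\le e^{tr^\gamma/\kappa}\|g\|_p,\qquad t\ge0.\label{ball3}
\end{gather}
\end{lem}

\begin{proof}
By scaling take $r=1$. Let $\sigma$ be the symbol of $D^\gamma$ or of $\partial$, so that $|\sigma(\xi_0)|=1$. Let $\chi\in C_c^\infty(\{|\eta|<2\})$ equal $1$ on the unit ball. The functions
\[
\eta\mapsto\delta^{-1}\chi(\eta)\bigl(\sigma(\xi_0+\delta\eta)-\sigma(\xi_0)\bigr)
\]
are bounded in $C^4$, uniformly in $|\xi_0|=1$ and $\delta\le\frac1{10}$. Their inverse Fourier transforms are therefore bounded in $L^1$ by some $C_0(\gamma)$. Translating and dilating a symbol does not change this $L^1$ norm. Hence applying $\sigma-\sigma(\xi_0)$ to $g$ gives a function of norm at most $C_0\delta\|g\|_p$. Choose $\delta$ with $C_0\delta\le1-\kappa$. Since $2-\kappa\le\kappa^{-1}$, we get \eqref{ball1} and \eqref{ball2}. Summing the exponential series gives \eqref{ball3}.
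\end{proof}

Take a smooth dyadic partition $\sum_{\nu\in\mathbb Z}\phi(2^{-\nu}\xi)=1$ of $\mathbb R^2\setminus\{0\}$. By a finite partition of unity, split $\phi$ into pieces supported in balls of the kind in Lemma \ref{lem_ball}. Label the dyadic dilates of these pieces by an index $j$. The $j$-th piece is supported in a ball $\{|\xi-\xi_j|\le\delta r_j\}$ with $r_j=|\xi_j|$. Let $P_j$ be the corresponding multiplier, $K_j$ its kernel, and $g_j=P_jg$.

Each interval $[r,2r]$ contains boundedly many $r_j$, so sums of powers of $r_j$ behave as geometric series. By scaling and Bernstein's inequalities,
\begin{gather*}
\|K_j\|_1+\bigl\||y|\nabla K_j\bigr\|_1+r_j^{-1}\|\nabla K_j\|_1\lesssim1,\\
r_j^{-2/p}\|g_j\|_\infty+r_j^{-1}\|\nabla g_j\|_p+\|R^\perp g_j\|_p\lesssim\|g_j\|_p .
\end{gather*}
The norm of $B^s_{p,q}$ is equivalent to $\|g\|_p+\bigl\|(r_j^s\|g_j\|_p)_j\bigr\|_{\ell^q}$. We also use the following version of the $\dot B^{2/p}_{p,1}$ norm:
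\[
\|g\|_X=\sum_jr_j^{2/p}\|g_j\|_p .
\]
If $g\in L^{2p}$ and $\|g\|_X<\infty$, then $g=\sum_jg_j$ with absolute convergence in $L^\infty$. Every function decomposed below is of this kind. In particular this applies to $\theta$ and $R^\perp\theta$ when $\theta\in B^s_{p,q}$, because $s>2/p$.

\begin{lem}\label{lem_energy}
Let $\varepsilon\ge0$, and let $u\in C^0_tL^\infty$ be real and divergence-free. Suppose $g\in C^0_tL^p$ solves
\[
\partial_tg+u\cdot\nabla g+D^\gamma g-\varepsilon\Delta g=F,
\]
with $F_j\in C^0_tL^p$. Then $\|g_j\|_p$ is Lipschitz in time, and almost everywhere
\begin{equation}\label{energy}
\frac d{dt}\|g_j\|_p+\kappa r_j^\gamma\|g_j\|_p\le\|[P_j,u\cdot\nabla]g\|_p+\|F_j\|_p .
\end{equation}
\end{lem}

\begin{proof}
The function $h=g_j$ belongs to $C^1_tL^p$ and solves
\[
\partial_th+u\cdot\nabla h+D^\gamma h-\varepsilon\Delta h=F_j-[P_j,u\cdot\nabla]g .
\]
Put $h^*=\|h\|_p^{1-p}|h|^{p-2}\bar h$, with $h^*=0$ where $h=0$. Then $\frac d{dt}\|h\|_p=\operatorname{Re}\int h^*\partial_th$ for almost every $t$. The drift contributes a multiple of $\int u\cdot\nabla|h|^p=0$. Since $e^{t\Delta}$ is a contraction, $\operatorname{Re}\int h^*\Delta h\le0$. Finally, \eqref{ball1} gives $\operatorname{Re}\int h^*D^\gamma h\ge\kappa r_j^\gamma\|h\|_p$.
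\end{proof}

\section{Nonlinear estimates}

\begin{lem}\label{lem_pair}
Put $\mu_{kl}=\min(r_k,r_l)^{2/p}\|u_k\|_p\|g_l\|_p$. Then $\|P_j(u_kg_l)\|_p\lesssim\mu_{kl}$. If $u$ is a divergence-free field, then also
\begin{align}
\|P_j(u_k\cdot\nabla g_l)\|_p&\lesssim\min(r_j,r_l)\,\mu_{kl},\label{pair1}\\
\|[P_j,u_k\cdot\nabla]g_l\|_p&\lesssim\min(r_j,r_k,r_l)\,\mu_{kl}.\label{pair2}
\end{align}
All three left sides vanish unless $\max(r_k,r_l)\ge r_j/3$. Consequently, with $u$ divergence-free in the second bound,
\begin{equation}\label{algebra}
\|ug\|_X\lesssim\|u\|_X\|g\|_X,\qquad
\sum_jr_j^{2/p}\|[P_j,u\cdot\nabla]g\|_p\lesssim\|\partial u\|_X\|g\|_X .
\end{equation}
\end{lem}

\begin{proof}
The vanishing is read off from the Fourier supports. In each use of H\"older's inequality, put the factor of lower frequency in $L^\infty$ and the other in $L^p$. This gives the first bound. For \eqref{pair1}, let the derivative fall either on $g_l$ or, using $\nabla\cdot u_k=0$, on $K_j$.

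Estimating the two terms of the commutator separately gives \eqref{pair2} with the factor $r_l$. The factor $\min(r_j,r_k)$ comes from
\[
[P_j,u_k\cdot\nabla]g_l(x)=\int\nabla K_j(y)\cdot\bigl(u_k(x-y)-u_k(x)\bigr)g_l(x-y)\,dy,
\]
since the difference has norm $\lesssim\min(1,r_k|y|)$ times that of $u_k$, both in $L^p$ and in $L^\infty$.

For \eqref{algebra}, sum first in $j$. The sum of $r_j^{2/p}$ over $r_j\le3\max(r_k,r_l)$ is $\lesssim\max(r_k,r_l)^{2/p}$, and
\[
\max(r_k,r_l)^{2/p}\mu_{kl}=r_k^{2/p}\|u_k\|_p\cdot r_l^{2/p}\|g_l\|_p .
\]
For the commutator use also $r_k\|u_k\|_p\lesssim\|\partial u_k\|_p$.
\end{proof}

We shall construct solutions through the regularized equation
\begin{equation}\label{reg}
\partial_t\theta+u\cdot\nabla\theta+D^\gamma\theta=\varepsilon\Delta\theta,\qquad u=R^\perp e^{\varepsilon\Delta}\theta,\qquad 0<\varepsilon\le1 .
\end{equation}
Call a real solution \emph{smooth} if it lies in $C^1_tW^{N,p}$ for every $N$. The next proposition is the source of all Gevrey regularity in this paper. Its constants do not depend on $\varepsilon$.

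\begin{prop}\label{prop_ladder}
There is $\eta_0>0$ such that the following holds. Let $\theta$ be a smooth solution of \eqref{reg} on $[0,\tau]$. If $\|\partial\theta(t)\|_X\le A$ on $[0,\tau]$ and $0<A\tau\le\eta_0$, then for every $j$,
\[
r_j^{1+2/p}\|\theta_j(\tau)\|_p\lesssim A\,e^{-\kappa^5\tau r_j^\gamma}.
\]
\end{prop}

\begin{proof}
Step 1. The differential inequalities. For $n\ge1$ set
\[
y_{n,j}=r_j^{2/p}\|\partial^n\theta_j\|_p,\qquad Y_n=\sum_jy_{n,j}=\|\partial^n\theta\|_X,\qquad G_n=\sum_jr_j^\gamma y_{n,j}.
\]
These sums are finite and Lipschitz in time, since $\theta$ is smooth. By Leibniz' rule, $g=\partial^n\theta$ solves the equation of Lemma \ref{lem_energy} with
\[
F=-\sum_{m=1}^n\binom nm\partial^mu\cdot\nabla\partial^{n-m}\theta .
\]
On each block, $R^\perp e^{\varepsilon\Delta}$ is bounded and $\nabla$ is controlled by $\partial$. Thus $\|\partial^mu\|_X\lesssim Y_m$ and $\|\nabla\partial^{n-m}\theta\|_X\lesssim Y_{n+1-m}$, uniformly in $m$ and $n$. Multiply \eqref{energy} by $r_j^{2/p}$, sum in $j$, and use \eqref{algebra}. The commutator contributes $CY_1Y_n$, which we absorb in the term $m=1$. We obtain
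\begin{equation}\label{ladder}
Y_n'\le-\kappa G_n+C\sum_{m=1}^n\binom nmY_mY_{n+1-m},
\end{equation}
with $C$ independent of $n$. For $n\ge2$, H\"older's inequality and \eqref{ball2} give
\begin{equation}\label{holder}
Y_n^{1+\gamma}\le G_n\Bigl(\sum_jr_j^{-1}y_{n,j}\Bigr)^\gamma\le\kappa^{-1}G_nY_{n-1}^\gamma .
\end{equation}

Step 2. A supersolution. We claim that on $(0,\tau]$,
\begin{equation}\label{super}
Y_n(t)\le Z_n(t):=A\,(n!)^{1/\gamma}(\kappa^3\gamma t)^{-(n-1)/\gamma},\qquad n\ge1 .
\end{equation}
Put $\rho_m=m!\,(n+1-m)!/n!$. Then $Z_mZ_{n+1-m}=AZ_n\rho_m^{1/\gamma}$ and $\binom nm\rho_m=n+1-m\le n$. Moreover $\rho_1=1$, $\rho_m=\rho_{n+1-m}$, and for $2\le m\le\frac{n+1}2$,
\[
\rho_m=\frac mn\cdot\frac{m-1}{n-1}\cdots\frac2{n-m+2}\le\Bigl(\frac mn\Bigr)^{m-1}\le\Bigl(\frac23\Bigr)^{m-1}.
\]
Since $\gamma<1$, it follows that
\begin{equation}\label{comb}
\sum_{m=1}^n\binom nmZ_mZ_{n+1-m}\le nAZ_n\sum_{m=1}^n\rho_m^{\frac1\gamma-1}\lesssim nAZ_n .
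\end{equation}

For $n=1$, \eqref{super} is the hypothesis. Let $n\ge2$ and assume it for all smaller indices. As $t\to0$, $Y_n$ stays bounded and $Z_n\to\infty$. If \eqref{super} fails, there is thus a first time $t>0$ at which $Y_n=Z_n$. At that time \eqref{holder} gives
\[
\kappa G_n\ge\kappa^2Z_n\Bigl(\frac{Z_n}{Z_{n-1}}\Bigr)^\gamma=\frac n{\kappa\gamma t}Z_n .
\]
By \eqref{comb}, the right side of \eqref{ladder} is then at most
\[
\Bigl(-\frac1{\kappa\gamma}+C\eta_0\Bigr)\frac ntZ_n\le-\frac n{\gamma t}Z_n<-\frac{n-1}{\gamma t}Z_n=Z_n',
\]
provided $\eta_0$ is small, independently of $n$. The right side of \eqref{ladder} is continuous in time, so $Y_n-Z_n$ is strictly decreasing near $t$. This contradicts $Y_n<Z_n$ at earlier times, and \eqref{super} is proved.

Step 3. Summation in $n$. Fix $j$, and put $z=\kappa A^{-1}r_j^{1+2/p}\|\theta_j(\tau)\|_p$ and $x=\kappa^4\gamma\tau r_j^\gamma$. By \eqref{ball2},
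\[
Az(\kappa r_j)^{n-1}\le y_{n,j}(\tau)\le Z_n(\tau).
\]
Raising this to the power $\gamma$ and using $\kappa\le\kappa^\gamma$, we find $z^\gamma x^{n-1}\le n!$ for all $n\ge1$. Therefore
\[
z^\gamma e^{\kappa x}=\sum_{n\ge1}\kappa^{n-1}\frac{z^\gamma x^{n-1}}{(n-1)!}\le\sum_{n\ge1}n\kappa^{n-1}=(1-\kappa)^{-2},
\]
which is the assertion.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

For the existence part we may assume $\theta_0\ne0$.

\medskip
Step 1. Approximate solutions. Solve \eqref{reg} with data $e^{\varepsilon\Delta}\theta_0$. The operator $R^\perp e^{\varepsilon\Delta}$ maps $L^p$ to every $W^{N,\infty}$, as one sees by summing over blocks. Hence
\[
\|u\theta\|_{W^{N,p}}\le C_{\varepsilon,N}\|\theta\|_p\|\theta\|_{W^{N,p}}.
\]
Also $\nabla e^{t(\varepsilon\Delta-D^\gamma)}$ has norm $\lesssim(\varepsilon t)^{-1/2}$ on $W^{N,p}$. Duhamel's formula and the contraction principle give a local solution. Since the product bound is linear in the $W^{N,p}$ norm, Gronwall's inequality shows that the solution remains smooth as long as $\|\theta\|_p$ is bounded. The computation of Lemma \ref{lem_energy}, applied to $\theta$ itself and with the contractivity of $e^{-tD^\gamma}$ in place of \eqref{ball1}, gives
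\begin{equation}\label{max}
\|\theta(t)\|_p\le\|\theta_0\|_p .
\end{equation}
So there is a global smooth solution $\theta^\varepsilon$. We omit the superscript in Steps 2 and 3, where all bounds are uniform in $\varepsilon$.

\medskip
Step 2. Polynomial decay. Let $\alpha=\frac12\min(\gamma,1-\gamma)$, and define the frequency envelope
\[
c(r)=\sum_k\min\Bigl(\frac r{r_k},\frac{r_k}r\Bigr)^\alpha r_k^s\|P_k\theta_0\|_p,\qquad r>0 .
\]
It satisfies $r_j^s\|P_j\theta_0\|_p\le c(r_j)$ and
\begin{equation}\label{env}
c(r)\le\max\Bigl(\frac r{r'},\frac{r'}r\Bigr)^\alpha c(r'),\qquad\|(c(r_j))_j\|_{\ell^q}\lesssim\|\theta_0\|_{B^s_{p,q}} .
\end{equation}
Since $q<\infty$, the quantity $\omega(T)=\sup\{c(r):r\ge T^{-1/\gamma}\}$ tends to $0$ as $T\to0$. We show that for some $T\in(0,1]$,
\begin{equation}\label{poly}
\|\theta_j(t)\|_p\le2b_j(t),\qquad b_j(t):=r_j^{-s}c(r_j)\bigl(1+\tfrac14tr_j^\gamma\bigr)^{-2},\qquad0\le t\le T.
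\end{equation}

Let $v_j=\|\theta_j\|_p/b_j$ and $M(t)=\sup_{t'\le t}\sup_jv_j(t')$. Then $M(0)\le1$. The function $M$ is finite and continuous, because $\theta$ is smooth while $1/b_j$ and its time derivative are bounded by a power of $1+r_j$, up to a constant depending on $\theta_0$. By \eqref{env} and the choice of $\alpha$,
\[
\sum_{r_l\ge r_j/3}b_l\lesssim b_j,\qquad
\sum_k\min(r_j,r_k)r_k^{2/p}b_k\le\sum_k\min(r_j,r_k)r_k^{\gamma-1}c(r_k)\lesssim r_j^\gamma c(r_j).
\]
Now sum \eqref{pair2} over $k$ and $l$, using $\|u_k\|_p\lesssim\|\theta_k\|_p\le Mb_k$. The resulting bound is symmetric in $k$ and $l$, so we may suppose $r_l\ge r_j/3$. This gives
\[
\|[P_j,u\cdot\nabla]\theta\|_p\lesssim M^2r_j^\gamma c(r_j)\,b_j .
\]
Since $b_j'\ge-\frac12r_j^\gamma b_j$ and $\kappa>\frac34$, \eqref{energy} yields $v_j'+\frac14r_j^\gamma v_j\le CM^2r_j^\gamma c(r_j)$. Hence, for $t\le T$,
\[
v_j(t)\le1+CM(t)^2c(r_j)\min(1,Tr_j^\gamma)\le1+C\omega(T)M(t)^2 .
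\]
In the last inequality we used \eqref{env} and $\alpha\le\gamma$ when $r_j<T^{-1/\gamma}$. If $C\omega(T)<\frac14$, then $M$ cannot reach the value $2$ on $[0,T]$. This proves \eqref{poly}.

\medskip
Step 3. Exponential decay. Fix $t\in(0,T]$. For $(1-\kappa)t\le t'\le t$, \eqref{poly} and \eqref{env} give
\[
\|\partial\theta(t')\|_X\lesssim\sum_jr_j^\gamma c(r_j)(1+tr_j^\gamma)^{-2}\lesssim t^{-1}c(t^{-1/\gamma})\le t^{-1}\omega(T).
\]
After decreasing $T$, we may therefore apply Proposition \ref{prop_ladder} on $[(1-\kappa)t,t]$, with $\tau=\kappa t$ and $A=Ct^{-1}c(t^{-1/\gamma})$. If $tr_j^\gamma\ge1$, then $A\lesssim r_j^\gamma c(r_j)$ by \eqref{env}, and we conclude that
\begin{equation}\label{main}
\|\theta_j(t)\|_p\lesssim r_j^{-s}c(r_j)\,e^{-\kappa^6tr_j^\gamma}.
\end{equation}
If $tr_j^\gamma<1$, this bound is contained in \eqref{poly}. So \eqref{main} holds for all $j$ and all $t\in[0,T]$.

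\medskip
Step 4. Passage to the limit and time continuity. By \eqref{max} and \eqref{main},
\[
\|\theta^\varepsilon_j\|_\infty+\|u^\varepsilon_j\|_\infty\lesssim\min(r_j^{2/p},r_j^{\gamma-1})\|\theta_0\|_{B^s_{p,q}},
\]
and the right side is summable in $j$. By the equation, each $\theta_j^\varepsilon$ is Lipschitz in $(t,x)$, uniformly in $\varepsilon$. The Arzel\`a--Ascoli theorem gives a sequence $\varepsilon\to0$ along which $\theta^\varepsilon\to\theta$ boundedly and locally uniformly on $[0,T]\times\mathbb R^2$. Then $\theta_j^\varepsilon\to\theta_j$ and $u_j^\varepsilon\to R^\perp\theta_j$ pointwise. By Fatou's lemma, $\theta$ satisfies \eqref{max} and \eqref{main}. Summing in $j$, we see that $u^\varepsilon\to R^\perp\theta$ pointwise and boundedly. Thus $\theta$ solves \eqref{sqg}.

Write $\theta=\theta_{\rm lo}+\sum_{r_j>1}\theta_j$. Each term is the image of $\theta$ under a multiplier with symbol in $C_c^\infty$. On $L^p$ functions with Fourier support in a fixed ball, $D^\gamma$ is bounded, by summing \eqref{ball1}. Since $u\theta\in L^\infty_tL^p$, the equation shows that each term is Lipschitz in time with values in $L^p$. Hence each term of
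\[
f(t)=e^{\lambda tD^\gamma}\theta_{\rm lo}(t)+\sum_{r_j>1}e^{\lambda tD^\gamma}\theta_j(t)
\]
is continuous with values in $B^s_{p,q}$, and the first has norm $\lesssim\|\theta_0\|_p$. By \eqref{ball3} and \eqref{main},
\begin{equation}\label{final}
r_j^s\|e^{\lambda tD^\gamma}\theta_j(t)\|_p\lesssim c(r_j)e^{-\beta tr_j^\gamma},\qquad\beta=\kappa^6-\frac\lambda\kappa>0 .
\end{equation}
As $(c(r_j))_j\in\ell^q$ and $q<\infty$, the series converges in $B^s_{p,q}$ uniformly in $t$. So $f\in C^0([0,T],B^s_{p,q})$, and \eqref{env} gives the stated bound. The same argument without the weight shows that $\theta\in C^0([0,T],B^s_{p,q})$.

\medskip
Step 5. Uniqueness. Let $\theta,\tilde\theta\in C^0([0,T],B^s_{p,q})$ be any two solutions with the same data. Their difference $w=\theta-\tilde\theta$ solves
\[
\partial_tw+u\cdot\nabla w+D^\gamma w=-R^\perp w\cdot\nabla\tilde\theta,\qquad u=R^\perp\theta .
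\]
For $0<\tau\le T$ put
\[
W=\sup_{t\le\tau}\sup_lr_l^{1/p}\|w_l\|_p<\infty,\qquad
d_k=\sup_{t\le T}r_k^s\bigl(\|\theta_k\|_p+\|\tilde\theta_k\|_p\bigr).
\]
The $d_k$ are bounded. They tend to $0$ as $r_k\to\infty$, because both trajectories are compact in $B^s_{p,q}$ and $q<\infty$.

Apply \eqref{pair2} to $[P_j,u_k\cdot\nabla]w_l$, and \eqref{pair1} to $P_j(R^\perp w_l\cdot\nabla\tilde\theta_k)$. For $t\le\tau$, the right side of \eqref{energy} for $w$ is then at most
\[
CW\sum_k\min(r_j,r_k)r_k^{-s}d_k\sum_{l:\,\max(r_k,r_l)\ge r_j/3}\min(r_k,r_l)^{2/p}r_l^{-1/p}.
\]
The inner sum is $\lesssim r_k^{2/p}r_j^{-1/p}$. Indeed, if $r_k<r_j/3$, only $r_l\ge r_j/3$ occur; otherwise the sum over all $l$ is $\lesssim r_k^{1/p}\lesssim r_k^{2/p}r_j^{-1/p}$. Next, splitting at a large fixed value of $r_k$, we have for every $\eta>0$
\[
\sum_k\min(r_j,r_k)r_k^{\gamma-1}d_k\le\eta r_j^\gamma+C_\eta,
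\]
where $C_\eta$ depends on $\eta$ and $(d_k)$ but not on $j$. Integrating \eqref{energy} from $w(0)=0$ gives
\[
W\le C(\eta+C_\eta\tau)W.
\]
Choose first $\eta$ and then $\tau$ small. Then $W=0$. The same $\tau$ works from any starting time, so $w=0$ on $[0,T]$. \qed

\section{Proof of Theorem \ref{thm1}}

Take $p=q=2$, so that $s=2-\gamma$ and $B^s_{2,2}=H^{2-\gamma}$. Theorem \ref{thm2} gives existence, uniqueness, and the continuity and boundedness of $f$ in $H^{2-\gamma}$. Since $T\le1$, \eqref{final} and \eqref{env} yield
\[
\int_0^T\|f\|_{H^{s+\frac\gamma2}}^2\,dt\lesssim\|\theta_0\|_{H^s}^2+\sum_jc(r_j)^2\int_0^\infty r_j^\gamma e^{-2\beta tr_j^\gamma}\,dt\lesssim\|\theta_0\|_{H^s}^2 .
\]
The same bound holds for $\theta=e^{-\lambda tD^\gamma}f$. Finally, $H^{2-\gamma}(\mathbb R^2)$ is an algebra because $2-\gamma>1$. Hence $\partial_t\theta=-\nabla\cdot(u\theta)-D^\gamma\theta$ belongs to $C^0_tH^{1-\gamma}$. \qed

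\end{document}
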